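# Nonlinear conduction of sliding density waves: retardation and creep at the second threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local pinning force on a sliding density wave is derived from the Langevin dynamics of a three-dimensional crystal with one bistable impurity, without assuming a kinetic equation. Near the second threshold, the static force acquires two competing corrections: a retardation term $\sqrt v\ln(1/v)$ and a creep term $-[T\ln(T^{4/3}/v)]^{2/3}$. Both coefficients are found exactly, and the formula is uniform in the velocity $v$ and the temperature $T$. The force crosses its threshold value instead of saturating there. It does so far below the velocity at which creep ends in rate theory.

## 1. INTRODUCTION. METASTABLE STATES WITH MEMORY.

This paper concerns the force that dilute strong impurities exert on a sliding density wave (DW) near the second threshold field $\mathcal E_2$. Brazovskii and Larkin [1] attributed this field to metastable states (MSs) that survive up to the end point of their energy term; see [2] for a review. Their picture raises two questions:

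i. How does the force depend on $v$ when the thermal decay of MSs is negligible?

ii. At what velocity does this decay take over, and how much does it lower the force?

These have been studied by two separate methods.

*Rate theory* assigns a lifetime to the MS and lets the crystal respond instantaneously. In [1] the force approaches its static value from below, first as the $2/3$ power of a logarithm and then as a power of $1/v$. Buchacek, Willa, Geshkenbein and Blatter [3] made the theory quantitative with Kramers rates. They found a reduction proportional to $[T\ln(v_{th}/v)]^{2/3}$ with $v_{th}\propto T$, as in the escape of a single particle under a ramped force [4].

*Dynamical theory* keeps the retarded response of the crystal and omits the temperature. Thomann, Geshkenbein and Blatter [5] reported a correction proportional to $\sqrt v$, positive for moderately strong pins and negative for very strong ones. For a single overdamped coordinate the corresponding law is $v^{2/3}$ [6].

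We keep both effects, and find that the laws of [1,3] and of [5] both change. A related interplay of memory and activation has been discussed for the rupture of polymers and molecular bonds [7].

Let $\varphi_{\bf r}$, ${\bf r}\in\mathbb Z^3$, be the DW phase relative to the uniformly sliding bulk. With an impurity at the origin,

$$
d\varphi_{\bf r}=\big[(\nabla^2\varphi)_{\bf r}-1_{{\bf r}=0}\,V'(\psi)\big]dt+\sqrt{2T}\,db_{\bf r},\qquad \psi=\theta+\varphi_0,\quad \theta=vt. \tag{1}
$$

Here $\nabla^2$ is the lattice Laplacian with couplings $J_1,J_2,J_3>0$, the $b_{\bf r}$ are independent Brownian motions, and $V$ is smooth and $2\pi$-periodic. The local response $G(t)=e^{t\nabla^2}(0,0)$ has the tail

$$G(t)\simeq g\,t^{-3/2},\qquad g=(4\pi)^{-3/2}(J_1J_2J_3)^{-1/2}.$$

We choose the unit of energy so that $\int_0^\infty G\,dt=1$. The unit of time is fixed by the unit friction in (1). If the impurity is switched on at $t=0$ in the equilibrium crystal, then

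$$
\psi(t)=vt+\xi(t)-\int_0^tG(t-s)V'(\psi(s))\,ds. \tag{2}
$$

The free thermal fluctuation $\xi$ is stationary and Gaussian, with covariance $T\int_{|t|}^\infty G$.

The pinning force $F$ is the long-time average of $\langle V'(\psi)\rangle$, which by (2) equals that of $\langle\theta-\psi\rangle$. Our statements hold for every limit point of these averages. To first order in the linear concentration $n_i$ of impurities, the field that balances the pinning is $e\mathcal E=\pi n_iF$.

Static states solve $\Theta(\psi)=\theta$, where $\Theta(\psi)=\psi+V'(\psi)$. We assume that $\Theta$ has exactly two critical points per period, both nondegenerate. Its maximum $\psi_e$ gives the end point $\theta_e=\Theta(\psi_e)$. Put

$$B=-\tfrac12\Theta''(\psi_e),\qquad D=\min\{d>0:\ \Theta(\psi_e+d)=\theta_e\}.$$

Without noise or retardation the phase follows $\psi_0(\theta)=\min\{\psi:\Theta(\psi)\ge\theta\}$. At $\theta_e$ it jumps by $D$ and releases an energy $\Delta E$. The force is then

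$$F_c=\frac1{2\pi}\int_0^{2\pi}(\theta-\psi_0)\,d\theta=\frac{\Delta E}{2\pi},$$

which corresponds to $\mathcal E_2$.

## 2. THE FORCE–VELOCITY CHARACTERISTICS.

Write $\ln_+=\max(\ln,0)$, and define

$$
\delta_v=\frac{g}{2\sqrt B}\,\sqrt v\,\ln\frac1v,\qquad
\delta_T=\Big[\frac{3\sqrt B}{4}\,T\ln_+\frac{T^{4/3}}{v}\Big]^{2/3}. \tag{3}
$$

**Theorem.** *Let $v\to0$ and $T\ln(1/v)\to0$, with $T\ge0$ otherwise arbitrary. Then*

$$
F=F_c+\frac{D}{2\pi}\,(\delta_v-\delta_T)+o(\delta_v+\delta_T). \tag{4}
$$

Equating the two terms gives the characteristic velocity

$$
v_2=\frac{9B}{4g^2}\,\frac{\big[\tfrac32\sqrt B\;T\ln\ln(1/T)\big]^{4/3}}{\ln^2(1/T)} .
$$

There are three regimes.

1. At $v_2\ll v\ll1$, which includes $T=0$, retardation dominates:
$$F-F_c\simeq\frac{gD}{4\pi\sqrt B}\,\sqrt v\,\ln\frac1v .$$
The correction is positive for every bistable impurity, and it exceeds any multiple of $\sqrt v$ as $v\to0$.

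2. At $v\sim v_2$ the two terms compete. For fixed $v/v_2$ their ratio $\delta_v/\delta_T$ tends to $(v/v_2)^{1/2}$. Thus the force crosses $F_c$ at $v=v_2(1+o(1))$.

3. At $v\ll v_2$, as long as $T\ln(1/v)\ll1$, creep dominates:
$$F_c-F\simeq\frac D{2\pi}\Big[\frac{3\sqrt B}4\,T\ln\frac{T^{4/3}}v\Big]^{2/3}.$$

The two terms have a simple origin. Near the end point, the phase a time $s$ earlier was lower by $\sqrt{vs/B}$. The memory of this lag exerts the force $\int g s^{-3/2}\sqrt{vs/B}\,ds$. This integral is logarithmic, and it postpones the jump by $\delta_v$.

At a distance $\varepsilon$ from the postponed end point, the barrier is

$$E_{bar}(\varepsilon)=\frac{4\varepsilon^{3/2}}{3\sqrt B}.$$

The crystal relaxes there in a time of order $1/\varepsilon$, so about $\varepsilon^2/v$ escape attempts are available. They advance the jump by $\delta_T$. We now turn this picture into a proof.

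## 3. DERIVATION.

Put $\delta=\delta_v+\delta_T$, $x_*=\delta_v-\delta_T$ and $L=\ln(1/v)$. It suffices to treat sequences $(v,T)$ along which $\delta_T/\delta$ converges. The constants $c,C$ may depend on the model and on fixed auxiliary parameters, but not on $v$ or $T$. At $T=0$ the noises vanish and the probability estimates are unnecessary.

### 3.1. The memory operator.

Elimination of all sites but the origin gives the Laplace transform of $G$ in the form

$$\frac1{\hat G(\lambda)}=1+\mathcal L(\lambda),\qquad \mathcal L(\lambda)=\lambda+\int_0^\infty m(s)(1-e^{-\lambda s})\,ds .$$

The kernel $m$ is proportional to the density of excursion times of the lattice random walk. It is bounded and completely monotone, that is, a positive mixture of decaying exponentials. The tail of $G$ gives $\mathcal L(\lambda)\simeq2g\sqrt{\pi\lambda}$, so $m(s)\simeq gs^{-3/2}$ by Karamata's Tauberian theorem. As an operator,

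$$\mathcal Lw(t)=w'(t)+\int_0^\infty m(s)\,[w(t)-w(t-s)]\,ds .$$

For $0<\kappa\le1$, let $G_\kappa$ have Laplace transform $1/(\kappa+\mathcal L)$. It is completely monotone, because $\mathcal L$ is a complete Bernstein function [8], and its integral is $1/\kappa$. Put $K_\kappa(t)=\kappa\int_{|t|}^\infty G_\kappa$. Evaluating Laplace transforms at $\lambda=1/t$ gives

$$
\int_0^tG_\kappa\le C\sqrt t,\qquad K_\kappa(t)\le \frac{C}{\kappa\sqrt t}. \tag{5}
$$

The Gaussian process $\zeta_\kappa=\xi+(1-\kappa)G_\kappa*\xi$ has covariance $(T/\kappa)K_\kappa$. Indeed, this filter multiplies the spectrum $2T\,{\rm Im}\,\hat G(-i\omega)/\omega$ of $\xi$ by $|\hat G_\kappa/\hat G|^2$, which replaces $\hat G$ by $\hat G_\kappa$.

By (5), an increment of $\zeta_\kappa$ over a time $t$ has variance at most $CT\sqrt t$. The Dudley and Borell inequalities [9] therefore bound its oscillation on an interval of length $t$:

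$$
P({\rm osc}\,\zeta_\kappa>z)\le C\exp\big(-cz^2/(T\sqrt t)\big). \tag{6}
$$

For $t=\kappa^{-2}$ the same bound holds for $\sup|\zeta_\kappa|$.

Consider any period after the first few; all estimates will be uniform in this choice. Measure $\psi$ and $\theta$ from the end point of this period, and call the shifted angle $x$. We use $x$ and $t$ interchangeably as arguments. Then

$$\Theta(\psi)=-B\psi^2+O(\psi^3),\qquad \psi_0(x)=-\sqrt{|x|/B}+O(|x|)\quad(-2\pi<x\le0),$$

and $\psi_0(+0)=D$. Put $u=\psi-x$. By (2), $|u-\xi|\le C$. The difference $w=u-\zeta_\kappa$ is continuously differentiable and satisfies

$$
\mathcal Lw=x-\Theta(\psi)+\kappa\zeta_\kappa . \tag{7}
$$

We repeatedly use the *contact rule*, a form of the no-passing principle [10]. If $w$ meets a barrier function $q$ from below at time $t$, then

$$
\mathcal L(w-q)(t)\ge\int_0^\infty m(s)\,(q-w)(t-s)\,ds .
$$

For contact from above the inequality is reversed. In terms of the lag $y=vs$, the weight $m(s)\,ds$ is at most $C\sqrt v\,y^{-3/2}dy$. For $y\gg v$ it is asymptotic to $g\sqrt v\,y^{-3/2}dy$.

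### 3.2. Scales and typical noise.

Put $N=\delta^2/v\ge cL^2$ and $S=\delta^{3/2}/T$. Then $S\to\infty$: if $T^{4/3}/v\ge L$ we have $S\ge c\ln L$, and otherwise $S\ge cL^{3/4}$.

Since $\ln N=\ln(T^{4/3}/v)+\frac43\ln S$ and $E_{bar}(\delta_T)/T=\ln_+(T^{4/3}/v)$,

$$
\ln N\le \frac{E_{bar}(\delta_T)}T+o(S)\le CS,\qquad \ln N\ge\frac{E_{bar}(\delta_T)}T . \tag{8}
$$

We also need an outer scale $\ell$ and a tolerance $\rho$. With $\Omega=\ln\ln(1/\delta)$, set

$$\ell=\delta\,\Omega\,(L/\ln N)^2,\qquad \rho=\delta^{1/2}\Omega^{-1/8}.$$

From (8), $N\ge cL^2$ and $L=\ln N+2\ln(1/\delta)$ we obtain

$$
1\ll\ell/\delta\ll N,\quad \ell^{3/2}\ll\delta,\quad \ell\ll\rho\ll\sqrt\delta,\quad \frac{TL}{\sqrt\ell}+\frac v\ell\ll\rho^2,\quad \frac{TL}{\sqrt\delta}\ll\ell . \tag{9}
$$

For $\sigma=\delta$ or $\ell$, take $\kappa=2\sqrt{B\sigma}$ and denote the corresponding noise by $\zeta^{(\sigma)}$.

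Let $\mathcal G$ be the event that, at all times,

$$|\xi|\le(1+|x|)^{1/4},\qquad |\zeta^{(\sigma)}|\le C_0\,(TL/\sqrt\sigma)^{1/2}(1+|x|)^{1/4}\quad(\sigma=\delta,\ell).$$

Summing (6) over time intervals gives $P(\mathcal G^c)\le v^2$ for large $C_0$. On $\mathcal G$ and for bounded $x$, we have $|\zeta^{(\ell)}|\le\rho$ and $|\zeta^{(\delta)}|\ll\sqrt\ell$. Lags $y\ge1$ contribute $O(\sqrt v)$ to $\mathcal Lw$. Since $|u-\xi|\le C$, the event $\mathcal G^c$ contributes only $O(v)$ to the first two moments of $u$.

Let $\mathcal H$ be the event that $|\zeta^{(\delta)}|\le r\sqrt\delta$ for $|x|\le N\delta$. This range consists of $O(N^2)$ time intervals of length $1/\delta$. By (6) and (8) we can fix $r$ so that $P(\mathcal H^c)\le1/N$. If $\delta_T/\delta\to0$, then $\ln N=o(S)$, and the bound holds for every fixed $r>0$ with probability tending to one.

### 3.3. Rough bounds and the retarding force.

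**Lemma 1.** *On $\mathcal G$,*

$$
\psi\ge\psi_0(\min(x,0)-\ell)-2\rho\qquad(|x|\le\pi), \tag{10}
$$

$$
\psi\le\psi_0(x+\ell)+2\rho\qquad(-\pi\le x\le-2\ell\ \text{ or }\ 0\le x\le\pi). \tag{11}
$$

*For $-2\ell\le x\le0$ the upper bound at $x=0$ applies.*

*Proof.* Let $W=\psi-\zeta^{(\ell)}=w+x$. Suppose that $W$ reaches a constant level $p$ after staying below it for a unit interval of $x$. Then $\mathcal Lw\ge-C\sqrt v$, so (7) gives

$$
\Theta(\psi)\le x+C\sqrt v+\kappa|\zeta_\kappa| . \tag{12}
$$

The right side is less than $x+\ell$. For $x_1$ in the range of (11), choose $p=\psi_0(x_1+\ell)+\rho$. Then $\Theta\ge x_1+\ell$ on $[p-\rho,p+\rho]$, so contact is impossible while $x\le x_1$. Since $W<p$ for all $x\le-C$, the upper bounds follow.

For the lower bound, compare $W$ on $[-6,\pi]$ with

$$q=\psi_0(\min(x,0)-\ell)-\rho-C(-4-x)_+ .$$

For large $C$ we have $W>q$ on $[-6,-5]$. The function $q$ is uniformly Hölder with exponent $1/2$, and its slope is $O(\ell^{-1/2})$. At a first contact, therefore,

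$$\mathcal Lw\le C(v/\sqrt\ell+\sqrt v\,L)=o(\ell).$$

But there $\psi\le\psi_0(x-\ell)$, so $\Theta(\psi)\le x-\ell$. Then (7) gives $\mathcal Lw\ge\ell-o(\ell)$, a contradiction. ∎

Now let $|x|\le C\ell$, and let $w=u-\zeta^{(\sigma)}$ for either $\sigma$. For lags $y\le1$, (10) gives

$$w(x-y)\ge-\sqrt{y/B}-C(\sqrt\ell+y).$$

If $u\le C\sqrt\ell$ on $[-2\ell,x]$, then (11) gives the matching bound $w(x-y)\le-\sqrt{y/B}+C(\sqrt\ell+y)$.

Fix $h>0$ and integrate over $y>h\delta$. The error terms contribute $O(\sqrt{v\ell/\delta}+\sqrt v)=o(\delta)$. The main term is

$$(1+o(1))\,g\sqrt{v/B}\,\ln(1/\delta)=\delta_v+o(\delta),$$

because $2\ln(1/\delta)=L-\ln N$ and $\sqrt v\ln N=o(\delta)$. Thus on $\mathcal G$, for any fixed $C$,

$$
\int_{vs>h\delta}m(s)\,[C\sqrt\ell-w(t-s)]_+\,ds\le\delta_v+o(\delta). \tag{13}
$$

Under the extra condition on $u$, also

$$
\int_{vs>h\delta}m(s)\,[-C\sqrt\ell-w(t-s)]\,ds\ge\delta_v-o(\delta). \tag{14}
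$$

### 3.4. The jump is not early.

**Lemma 2.** *(a) For each $R>0$ there is $C$ such that, on $\mathcal G\cap\mathcal H$, $\psi\le-R\sqrt\delta$ for $-\pi\le x\le-C\delta$.*

*(b) For each $\eta\in(0,1)$, with probability tending to one, $\psi\le C\sqrt\delta$ for $-\pi\le x\le x_*-2\eta\delta$.*

*Proof.* Take $\sigma=\delta$ and $\zeta=\zeta^{(\delta)}$.

(a) By (11), $\psi-\zeta\le-c\sqrt\ell$ on $[-\pi,-2\ell]$. At a later first contact with the level $-(R+r)\sqrt\delta$ we would have $|\Theta(\psi)|=O(\delta)$. This contradicts (12) if $x\le-C\delta$ and $C$ is large.

(b) We compare $u$ with an equilibrium process in a frozen potential. Put $\varepsilon=\delta_T+\eta\delta$ and $\chi_b=\sqrt{\varepsilon/B}$. Let

$$U'(\chi)=\varepsilon-B\chi^2\qquad(-R\sqrt\delta\le\chi\le\chi_b),$$

continued linearly with slope $\kappa$ on both sides. The function $f(\chi)=\kappa\chi-U'(\chi)$ is Lipschitz and $O(\delta)$. It satisfies $f\ge-3\delta$ for every $R$.

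Take $\chi_0$ independent of the noise, with density proportional to $e^{-U/T}$. For $t\ge t_0$ define

$$
\chi(t)=\zeta(t)+(\chi_0-\zeta(t_0))K_\kappa(t-t_0)+\int_{t_0}^tG_\kappa(t-s)f(\chi(s))\,ds, \tag{15}
$$

and keep $\chi-\zeta$ constant before $t_0$. For $t>t_0$ we have $\mathcal L(\chi-\zeta)=-U'(\chi)+\kappa\zeta$.

This is the usual equilibrium preparation of a Langevin equation with memory [11], so $\chi(t)$ has the same law for all $t\ge t_0$. To check this, suppose first that $K_\kappa=\sum_i p_ie^{-\lambda_i|t|}$. Then $\chi=\sum_i\chi_i$, where the modes $\chi_i$ have mobilities $\lambda_ip_i/\kappa$ and perform gradient Langevin dynamics with energy

$$\sum_i\frac{\kappa\chi_i^2}{2p_i}+U(\chi)-\frac{\kappa\chi^2}2 .$$

Equation (15) describes this dynamics started in its Gibbs state, whose marginal is proportional to $e^{-U/T}$. A general completely monotone $K_\kappa$ follows by approximation.

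With probability tending to one, $|\chi_0|\le2\chi_b$, and we work on this event and on $\mathcal G\cap\mathcal H$. By (15), $\chi-\zeta$ is a weighted mean of $\chi_0-\zeta(t_0)$ and values of $f/\kappa$. Hence $|\chi-\zeta|\le C\sqrt\delta$. In the range of $\mathcal H$ we also have $\chi\ge-C_1\sqrt\delta$, with $C_1$ independent of $R$. Choose $R>C_1+1$. By (a), we can place $t_0$ at $x_0=-C\delta$ so that $u<\chi$ on $[x_0-\delta,x_0]$.

Next we show that $\chi$ is unlikely to reach $\chi_b$. Divide $[x_0,x_*]$ into $O(N/h)$ time cells of length $h/\delta$. By (5) and the monotonicity of $G_\kappa$, the process $\chi-\zeta$ changes by at most $C\sqrt{h\delta}$ within a cell.

Fix $\eta'>0$ and take $h$ small. To reach $\chi_b$ in a cell, either $\chi\ge\chi_b-2\eta'\sqrt\delta$ at the start of the cell, or $\zeta$ oscillates in it by $\eta'\sqrt\delta$. By the Gibbs law and (6), the total probability is at most

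$$\frac{CN}h\Big[\sqrt S\,e^{-E_{bar}(\varepsilon)/T+C\eta'S}+e^{-c\eta'^2S/\sqrt h}\Big].$$

We have $E_{bar}(\varepsilon)/T\ge E_{bar}(\delta_T)/T+c\eta^{3/2}S$. By (8), the bound tends to zero if first $\eta'$ and then $h$ are chosen small.

Finally, suppose that $u$ first meets $\chi\in[-R\sqrt\delta,\chi_b]$ at some $x\le x_*-2\eta\delta$. The common noise cancels, and

$$\mathcal L(u-\chi)=x-\Theta(\psi)+U'(\chi)=x+\varepsilon+o(\delta)\le\delta_v-\eta\delta+o(\delta).$$

On the other hand, $u\le\chi$ at all lags $y\le\delta$. The contact rule and (14) therefore give $\mathcal L(u-\chi)\ge\delta_v-o(\delta)$. This contradiction shows that $u<\chi<\chi_b$. ∎

### 3.5. The jump is not late.

Let $\sigma=\delta$ or $\ell$, and $\zeta=\zeta^{(\sigma)}$. Choose $x_1\in[-2\delta,C\sigma]$, reached at time $t_1$, and put

$$Y=\frac12+\frac{Bu}\kappa,\qquad Z=\frac{B\zeta}\kappa,\qquad a=\frac14\Big(1+\frac{x_1-\delta_v}\sigma\Big).$$

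**Lemma 3.** *Fix $R>1$ and $h\in(0,1/4)$. On $\mathcal G$, for $x_1+h\delta\le x\le x_1+\delta$,*

$$
Y(t)\ge Z(t)+a+\int_{t_1}^t\kappa G_\kappa(t-s)\min(Y(s)^2,R^2)\,ds-o(1). \tag{16}
$$

*Proof.* On $[x_1,x_1+\delta]$, Lemma 1 gives $-C\sqrt\ell\le\psi\le D+3\rho$. Consequently

$$
(\mathcal L+\kappa)w=x-\Theta(\psi)+\kappa u\ge x_1-\sigma+4\sigma\min(Y^2,R^2)-o(\sigma). \tag{17}
$$

For $Y\le R^2+1$ this follows from $-\Theta=Bu^2+O(\ell^{3/2})$ and $Bu^2+\kappa u=4\sigma Y^2-\sigma$. For larger $Y$ the term $\kappa u$ suffices. Indeed, $\Theta\le0$ on $[0,D]$, while above $D$ we have $\Theta\le C\rho\ll\kappa$.

Choose $C_2$ so that $w>-C_2\sqrt\ell$ on $[-2\ell,x_1+\delta]$. Let $q=-C_2\sqrt\ell$ for $t\le t_1$. For $t>t_1$, let $(\mathcal L+\kappa)q$ equal the right side of (17) minus a constant $H$.

Before a first contact, $q$ can exceed $w$ only at lags greater than $\ell$. By (13) and the contact rule, a suitable $H=\delta_v+o(\delta)$ excludes contact, so $w\ge q$.

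The function $q$ is the sum of $-C_2\sqrt\ell\,K_\kappa(t-t_1)$ and the convolution of its source with $G_\kappa$. For $x\ge x_1+h\delta$, (5) and (9) give $\sqrt\ell\,K_\kappa=o(\sqrt\sigma)$. Multiplying by $B/\kappa$ yields (16). ∎

We say that the jump is *complete by* $\bar x$ if $\psi\ge D-C\sqrt\ell$ on $[\bar x,C'\ell]$ for every fixed $C'$.

**Lemma 4.** *Assume $\mathcal G$, and also $\mathcal H$ if $\sigma=\delta$. There are constants $R,R_1$, independent of $x_1$ and $h$, with the following property. If $Y\ge R$ during a time interval of length $R_1/\sigma$ within $x_1+2h\delta\le x\le x_1+\delta$, then the jump is complete a time $O(1/\sigma)$ later.*

*Proof.* Let $\tilde Q(s)$ increase smoothly from $0$ to $D$. Let it equal $|s|^{-1/2}$ for large negative $s$ and $D-s^{-1/2}$ for large positive $s$. The quantity

$$\tilde Q'(s)+\int_0^\infty y^{-3/2}[\tilde Q(s)-\tilde Q(s-y)]\,dy$$

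is $O(1/|s|)$ as $s\to-\infty$ and $O(s^{-1/2})$ as $s\to+\infty$. Thus, for $t_*\ge1$, the profile $Q(t)=\tilde Q(t/t_*)$ satisfies

$$
0\le\mathcal LQ\le Ct_*^{-1/2}\min(Q^2,D-Q). \tag{18}
$$

On the given interval, $w\ge2u_0$ with $u_0=R'\sqrt\sigma$, where $R'$ is large when $R$ is. Let the interval end at $t_2$. Choose $t_3=t_2+O(1/\sigma)$ with $Q(t_2-t_3)<u_0$, and put

$$q(t)=u_0+(1-2u_0/D)\,Q(t-t_3).$$

Then $q<w$ on the given interval.

By (16), $w\ge-C\sqrt\sigma$ from $x_1+h\delta$ onward. The past between that point and the given interval contributes at most $C(R'+1)\sigma/\sqrt{R_1}$ to the contact integral. By (13), the earlier past contributes at most $2\sigma$. For $R_1$ large compared with $R'^2$, a first contact in $[t_2,t_3+2/\sigma]$ therefore requires

$$\mathcal Lw\le\mathcal LQ+3\sigma .$$

At such a contact, $|\psi-q|\le(r+1)\sqrt\sigma\le u_0/2$. On $[0,D]$ we have $-\Theta(\psi)\ge c\min(\psi^2,D-\psi)$. Hence (7) gives

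$$\mathcal Lw\ge cR'^2\sigma+c\min(Q^2,D-Q)-C\sigma,$$

with $c,C$ independent of $R'$ and $t_*$. For large $t_*$ and $R'$ this contradicts (18). So $\psi\ge D-C\sqrt\sigma$ on $[t_3+1/\sigma,t_3+2/\sigma]$.

After that, compare $u-\zeta^{(\ell)}$ with the constant $D-C_3\sqrt\ell$. At a first contact the ordering holds at all time lags up to $1/\sigma$, so the left side of (7) is at most $C\sqrt\sigma$. The right side is at least $cC_3\sqrt\ell$. For large $C_3$ there is no contact. ∎

A time $O(1/\sigma)$ corresponds to a change $o(\delta)$ in $x$.

**Lemma 5.** *(a) The jump is complete by $C_4\ell$ on $\mathcal G$, and by $C_4\delta$ on $\mathcal G\cap\mathcal H$.*

*(b) For each small $\eta>0$, it is complete by $x_*+2\eta\delta$ with probability tending to one.*

*Proof.* (a) Take $x_1$ to be so large a multiple of $\sigma$ that $a-\sup|Z|\ge R+1$. Then (16) gives $Y\ge R$, and Lemma 4 applies.

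(b) Take $\sigma=\delta$ and $h=\eta/4$.

*Weak noise: $\delta_T/\delta\to0$.* Put $x_1=\delta_v+\eta\delta$, so that $a=(1+\eta)/4$. With probability tending to one, $|Z|\le\eta/16$ throughout, and (16) gives $Y\ge0$. Suppose that $Y\ge Y_0$ from some time on, with $0\le Y_0\le R$. By (5) and (16), a time $O(1/\delta)$ later,

$$Y\ge a+Y_0^2-\eta/8\ge Y_0+\eta/8 .$$

A bounded number of such steps gives $Y\ge R$, and Lemma 4 applies.

*Activation: $\lim\delta_T/\delta>0$.* Take $\eta$ smaller than this limit. Put $x_1=x_*+\eta\delta$ and $\varepsilon=\delta_T-\eta\delta$, so that $a=(1-\varepsilon/\delta)/4$. The function $\Phi(Y)=Y-a-Y^2$ is positive on a subinterval of $[0,1]$ symmetric about $1/2$, and

$$\int\Phi_+\,dY=\tfrac16(\varepsilon/\delta)^{3/2}.$$

The noise $Z$ has covariance $\Sigma K$, where $K=K_\kappa$ and $\Sigma=\sqrt B/(8S)$.

We construct a fluctuation that carries $Y$ over the barrier. It is a stepwise version of the time-reversed relaxation path [12]. Take a large $n$ and then a small $\beta>0$. Put

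$$Y_j=jR/n,\qquad \nu_j=Y_j^2-Y_{j-1}^2,\qquad \phi_j=\Phi_+(Y_j)+\beta .$$

Choose times $\tau_1<\dots<\tau_n=0$, working backwards, so that

$$
\sum_{i>j}\nu_iK(\tau_i-\tau_j)=\phi_j\qquad(1\le j<n). \tag{19}
$$

This is possible. As $\tau_j$ increases from $-\infty$ to $\tau_{j+1}$, the left side increases continuously from $0$ to $\nu_{j+1}+\phi_{j+1}$, or to $\nu_n$ if $j=n-1$. The value $\phi_j$ lies in this range, since $\Phi(Y_j)-\Phi(Y_{j+1})<\nu_{j+1}$ and $\phi_{n-1}=\beta<\nu_n$. Moreover, (19) implies $R^2K(\tau_{j+1}-\tau_j)\ge\beta$, so $\tau_n-\tau_1=O(1/\delta)$ by (5).

Let $\bar Y$ equal $0$ before $\tau_1$, $Y_j$ on $[\tau_j,\tau_{j+1})$, and $R$ from $\tau_n$ on. Put $z(t)=\sum_i\nu_iK(t-\tau_i)$. Since $\int_0^t\kappa G_\kappa=1-K(t)$,

$$a+z+\kappa G_\kappa*\bar Y^2=a+\bar Y^2+\sum_{\tau_i>t}\nu_iK(\tau_i-t)\ge\bar Y+\beta\qquad(t\ge\tau_1).$$

Suppose that, after a time translation, $Z\ge z-\beta/2$ on $[\tau_1,\tau_n+R_1/\delta]$, and that this interval lies in the window $x_1+2h\delta\le x\le x_1+3h\delta$. As long as $Y\ge\bar Y$ has held since $\tau_1$, (16) gives $Y\ge\bar Y+\beta/2-o(1)$. So $Y$ cannot fall below $\bar Y$, and Lemma 4 applies.

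It remains to show that such a fluctuation occurs. Its cost is set by

$$I=\sum_{i,j}\nu_i\nu_jK(\tau_i-\tau_j)=\sum_j\nu_j^2+2\sum_{j<n}\nu_j\phi_j .$$

As $n\to\infty$ and then $\beta\to0$, this tends to $4\int Y\Phi_+\,dY=2\int\Phi_+\,dY$, uniformly in $a$. For any $\eta'>0$ we can therefore fix $n$ and $\beta$ so that

$$
\frac I{2\Sigma}\le\frac{E_{bar}(\varepsilon)}T+\eta'S . \tag{20}
$$

Place $M\ge cN/S^4$ copies of the interval in the window, with time translations $s_k$ spaced by $S^4/\delta$. Put $\Gamma_k=\sum_i\nu_iZ(s_k+\tau_i)$, which has variance $\Sigma I$. Gaussian regression gives

$$Z(s_k+t)=(\Gamma_k/I)\,z(t)+Z_k^\perp(t),$$

with $Z_k^\perp$ independent of $\Gamma_k$. Let $A_k$ be the event that $\Gamma_k\ge I$ and $|Z_k^\perp|\le\beta/2$ on the interval. This event supplies the required fluctuation.

By (6), the second condition has probability tending to one. Hence $P(A_k)=(1-o(1))P_0$, where $P_0=P(\Gamma_k\ge I)$. For small $\eta'$, (8) and (20) give

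$$\ln(MP_0)\ge\frac{E_{bar}(\delta_T)-E_{bar}(\varepsilon)}T-\eta'S-O(\ln S)\to\infty .$$

For two standard normal variables with correlation $\varrho\in[0,1/2]$, the probability that both exceed $b$ is larger than in the independent case by at most $\varrho\,e^{-b^2/(1+\varrho)}$. This follows because its derivative in $\varrho$ is the joint density at $(b,b)$. Here $b^2=I/\Sigma$ is of order $S$, and $\varrho=O(S^{-2})$ by (5). Thus $P(A_k\cap A_l)\le(1+o(1))P_0^2$ for $k\ne l$. The second moment inequality gives

$$P\Big(\bigcup_kA_k\Big)\ge\frac{(1-o(1))M^2P_0^2}{MP_0+(1+o(1))M^2P_0^2}\to1 .\qquad∎$$

### 3.6. The average force.

The quantity $2\pi(F-F_c)$ is the average over periods of $\int_{-\pi}^\pi\langle\psi_0-\psi\rangle\,dx$. Put $\ell_1=(C_4+2)\ell$, and split the period at $\pm\ell_1$.

*Near the jump.* For $|x|\le\ell_1$ we have $\psi_0=D\,1_{x>0}+O(\sqrt\ell)$. By Lemmas 1, 2(b) and 5(b), with probability tending to one,

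$$\psi=O(\sqrt\ell)\ \text{ before }x_*-2\eta\delta,\qquad \psi=D+O(\sqrt\ell)\ \text{ after }x_*+2\eta\delta .$$

On this event the integral of $\psi_0-\psi$ equals $Dx_*+O(\eta\delta)+o(\delta)$, since $\ell^{3/2}\ll\delta$.

On the rest of $\mathcal G\cap\mathcal H$ the integral is $O(\delta)$, by Lemmas 2(a) and 5(a). On $\mathcal G\setminus\mathcal H$ it is $O(\ell)$, and this event has probability at most $1/N\ll\delta/\ell$. Since $\eta$ is arbitrary,

$$
\int_{|x|\le\ell_1}\langle\psi_0-\psi\rangle\,dx=Dx_*+o(\delta). \tag{21}
$$

*Away from the jump.* We first sharpen the lower bound after the jump. On $[C_4\ell,\pi]$ compare $\psi-\zeta^{(\ell)}$ with

$$q=\psi_0(x)-2\rho-C\ell^{-1/2}(\ell_1-x)_+ .$$

For large $C$, Lemma 5(a) puts $q$ below it on $[C_4\ell,C_4\ell+\ell]$. At a later first contact,

$$\mathcal Lw\le C\big(v/\sqrt\ell+\sqrt v\,L+\sqrt{v/\ell}\big)=o(\rho).$$

But $\Theta'\ge c$ near this branch, so (7) gives $\mathcal Lw\ge c\rho$. There is no contact. Together with Lemma 1, this gives on $\mathcal G$

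$$
|\psi-\psi_0|\le C\big(\rho+\ell/\sqrt{|x|}\big)\qquad\text{on }\mathcal J=\{\ell_1\le|x|\le\pi\}. \tag{22}
$$

The tolerance $\rho$ exceeds $\delta$, so we must use the cancellation of fluctuations in the mean. Let $\bar u=\langle u\rangle$ and $\gamma(x)=1_{\mathcal J}(x)/\Theta'(\psi_0(x))$. Taylor's formula gives

$$\Theta(\psi)-x=\Theta'(\psi_0)(\psi-\psi_0)+O\big((\psi-\psi_0)^2\big),$$

and (7) gives $\langle\Theta(\psi)-x\rangle=-\mathcal L\bar u$. Using (22),

$$
\int_{\mathcal J}\langle\psi_0-\psi\rangle\,dx=\int\gamma\,\mathcal L\bar u\,dx+O(\rho^2+\ell^{3/2}+v). \tag{23}
$$

On the right half of $\mathcal J$, $\gamma$ and $\gamma'$ are bounded. On the left half, $\gamma\le C|x|^{-1/2}$ and $|\gamma'|\le C|x|^{-3/2}$. Also, $\bar u$ is bounded, and $|\bar u|\le C\sqrt{|x|}$ for $x\le-\ell_1$.

The derivative term of $\mathcal L$ therefore contributes $O(vL)$, after integration by parts. For the memory term write

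$$\int\gamma(x)[\bar u(x)-\bar u(x-y)]\,dx=\int[\gamma(x)-\gamma(x+y)]\,\bar u(x)\,dx .$$

This is $O(1)$ for $y\ge1$. For $y\le1$, the right half of $\gamma$ contributes $O(y)$. For the left half, the region $|x|\le2y$ and the two strips of width $y$ at the ends of the support contribute $O(y)$. Elsewhere the integrand is at most $Cy/|x|$. The total is $O(y\ln(2/y))$.

Integration against $\sqrt v\,y^{-3/2}dy$ gives $O(\sqrt v)$. By (9), the whole of (23) is $o(\delta)$. Adding (21) proves the theorem. ∎

## 4. DISCUSSION.

The barrier $E_{bar}$ is the same as in rate theory, but two other ingredients differ. The soft mode at the end point relaxes in a time $1/\varepsilon$, instead of the time $\varepsilon^{-1/2}$ of a single particle. In addition, the crystal remembers its approach to the end point.

Both differences affect the leading term. Take $v=T^p$ and let $T\to0$. For $p>4/3$, the law with $v_{th}\propto T$ overestimates $F_c-F$ by the factor

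$$\Big(\frac{p-1}{p-4/3}\Big)^{2/3}.$$

For $1<p\le4/3$ it predicts the wrong sign. In this model, the saturation from below in the highest-velocity regime of [1] is replaced by a crossing of $\mathcal E_2$.

At $T=0$, Eq. (2) has the form studied in [5]. At any fixed pinning strength above the bistability threshold, the logarithm eventually wins and the force initially increases with $v$. We have not computed the next term, which we expect to be of order $\sqrt v$. If that term is negative and large, it could dominate over a wide range of velocities, as reported in [5] for very strong pins.

For the usual impurity potential $V=-V_0\cos\psi$ with $V_0>1$, the constants in (4) are determined by

$$B=\tfrac12\sqrt{V_0^2-1},\qquad D-\sin D=2B(1-\cos D),\quad 0<D<2\pi .$$

The proof uses the lattice only through the kernel $G$, which is a positive mixture of exponentials with bounded rates and has a $t^{-3/2}$ tail. It also extends to several nondegenerate end points per period, provided the critical values of $\Theta$ are distinct modulo $2\pi$. One cuts the period between successive jumps of $\psi_0$, and their contributions to (4) add. This includes a periodic scalar model with separate trapping and release points, as used for a vortex meeting a defect head-on.

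## 5. CONCLUSIONS.

Equation (4) answers both questions of Section 1, directly from the equations of motion. It replaces the $\sqrt v$ correction to dry friction by $\sqrt v\ln(1/v)$ and changes the velocity scale in the creep law from $T$ to $T^{4/3}$. It also locates the velocity $v_2$ at which the pinning field crosses the second threshold.

Like the theory of [1], the result gives the term linear in the impurity concentration, so the dilute limit is taken first. We have assumed harmonic short-range elasticity and an MS that terminates at an end point. Soliton emission, unscreened Coulomb forces and the Ohmic regime at exponentially small $v$ are not covered. The remainder in (4) is shown to be relatively small, but no rate is obtained, and convergence is likely to be slow near $v_2$.
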